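\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Open sets of diffeomorphisms with nonrational zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout the paper $M$ is a closed smooth manifold. We write $C^r(M,M)$ for the space of its $C^r$ self-maps and $\Diff^r(M)$ for the open subset of diffeomorphisms. Given a map $f$, let $P_n(f)$ be the number of isolated fixed points of $f^n$, and put
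\[
\zeta_f(z)=\exp\Big(\sum_{n=1}^\infty P_n(f)\frac{z^n}{n}\Big).
\]
This function was introduced in 1965 by Artin and Mazur \cite{AM}, who proved that \emph{for a dense set of maps the series has a positive radius of convergence}. Its model is the Weil zeta function of a variety over a finite field, which is rational. By Manning's theorem \cite{Ma}, $\zeta_f$ is also rational whenever $f$ is an Axiom A diffeomorphism.

Smale \cite[Problem 4.5]{Sm1} asked \emph{whether $\zeta_f$ is rational for a residual set of diffeomorphisms}. The answer is negative. Simon \cite{Si} showed this on the $3$-torus. Kaloshin \cite{K} showed that in a Newhouse domain the zeta function of a generic $C^r$ diffeomorphism, $2\le r<\infty$, does not even converge.

Both results produce a residual subset of an open set, and neither prevents approximation by maps with a rational zeta function. The distinction is real: convergence of $\zeta_f$ is itself dense without being generic. So the question remains in the form that matches the theorem of Artin and Mazur:

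\medskip
\emph{Can every diffeomorphism be approximated by diffeomorphisms whose zeta function is rational?}
\medskip

We have not found an answer in the literature. We show that it is negative, even if rationality is replaced by a much weaker property.

\begin{Def}
A map $f$ has an \emph{irregular zeta function} if each iterate of $f$ has finitely many fixed points, $\zeta_f$ converges near $0$, and $\zeta_f$ has no meromorphic continuation to the unit disk.
\end{Def}

\begin{Thm}\label{diffeo}
Let $\dim M\ge 3$ and $3\le r\le\infty$. There is an open set $\mathcal U\subset\Diff^r(M)$, dense in the $C^0$ topology, such that every $f\in\mathcal U$ has an irregular zeta function. For no $f\in\mathcal U$ does the sequence $P_n(f)$ satisfy a linear recurrence with constant coefficients.
\end{Thm}

\begin{Cor}
If $\dim M\ge3$ and $3\le r\le\infty$, then the diffeomorphisms with a rational zeta function are not dense in any connected component of $\Diff^r(M)$.
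\end{Cor}

Here we use that the open set constructed below meets every isotopy class; see section \ref{global}. For maps which need not be invertible, the original setting of \cite{AM}, one dimension can be saved.

\begin{Thm}\label{maps}
Let $\dim M\ge2$ and $3\le r\le\infty$. The maps with an irregular zeta function contain a nonempty open subset of $C^r(M,M)$.
\end{Thm}

The bound on the dimension in Theorem \ref{maps} is sharp. On the circle hyperbolic maps are dense by \cite{KSS}, and their zeta functions are rational.

Both theorems come from the following local statement, which is our main result. A \emph{ball} means a compact convex body with smooth boundary.

\begin{Thm}\label{local}
For each $d\ge2$ there are a ball $Y\subset\R^d$, a $C^\infty$ map $\Phi:Y\to\Int Y$ and an integer $K$ with the following property. If $f:Y\to\Int Y$ is sufficiently $C^3$-close to $\Phi$, then $f^n$ has exactly
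\[
1+K^n+Q_n,\qquad 0\le Q_n\le 2K^n,
\]
fixed points, the series $\sum_n Q_nz^n/n$ has a radius of convergence $R=R(f)\in(0,1)$, and
\begin{equation}\label{trans}
\sum_{n=1}^\infty \frac{Q_n}{n}\,R^n<\infty .
\end{equation}
If $d\ge3$, then $\Phi$ can be chosen to be an embedding, either preserving or reversing orientation.
\end{Thm}

Thus $\zeta_f$ is a rational function times a function which is singular on the circle $|z|=R$, but has bounded logarithm inside it. Such a singularity cannot be a pole. Neither $R$ nor the numbers $Q_n$ are claimed to be locally constant in $f$. What persists is the type of the singularity.

\subsection{Nonhyperbolic dynamics and the number of periodic orbits}
Work following \cite{K} has mostly concerned the size of $P_n(f)$. Fast growth occurs generically near heterodimensional connections with suitable signs \cite{AST1,AST2}, and in typical families \cite{Be1,Be2}. For prevalent diffeomorphisms Kaloshin and Hunt \cite{KH} proved $P_n(f)\le\exp(Cn^{1+\delta})$. For $C^\infty$ surface diffeomorphisms, Liao and Tong \cite{LT} continued the zeta function of the orbits with exponents bounded away from zero beyond its disk of convergence. In Theorem \ref{local} the growth is uniformly exponential, and the obstruction to continuation comes from a central direction which is neither contracted nor expanded uniformly.

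The map $\Phi$ is a skew product over a horseshoe, and its fiber maps have negative Schwarzian derivative. Asaoka, Shinohara and Turaev \cite{AST1} observed that this sign condition allows at most three periodic points per itinerary, and so gives exponential growth in an open way; see also \cite[\S7]{AST2}. This observation is our starting point, and it is the reason for the hypothesis $r\ge3$.

The combinatorial prototype is the Dyck shift of Krieger \cite{Kr}, whose zeta function has a square root singularity \cite{Ke}. Related coded shifts occur in skew products with concave fibers \cite{DGR}. The Dyck shift depends on exact cancellations between maps, which a perturbation destroys. Our contribution is a proof of (\ref{trans}) that uses only inequalities between numbers of preimages. The two tools in it, concatenation of paths and a bootstrap, are borrowed in spirit from the theory of self-avoiding walks \cite{MS}. The overlapping images of the fiber maps play the role of a blender \cite{BD}.

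The plan of the paper is as follows. Section 2 contains the counting theorem for skew products over a shift: its proof is outlined in section 2.1 and carried out in sections 2.2--2.6. In sections 3.1--3.4 we deduce Theorem \ref{local}, and in section 3.5 Theorems \ref{diffeo} and \ref{maps}. Section 4 lists what is left open.

\section{Expanding periodic orbits of a skew product}

For a function $\varphi$ on $\R$, let $\|\varphi\|_j$ be its $C^j$ norm, and let $\|\varphi\|_{j,1}$ be the maximum of $\|\varphi\|_j$ and the Lipschitz constant of $\varphi^{(j)}$. Put
\[
B=10^6,\qquad \Lambda=B^6,\qquad \theta=\frac1{4\Lambda},\qquad I=[-15,15].
\]
Fix increasing $C^\infty$ diffeomorphisms $\phi_+,\phi_-$ of $\R$, affine near $\pm\infty$, such that $\phi_+'\le\Lambda$ and $\phi_-'\le1/\Lambda$ everywhere, and
\[
\phi_+(x)=\tanh(\Lambda x),\qquad \phi_-(x)=\Lambda^{-1}\tanh x\qquad\text{for }|x|\le16 .
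\]
For a large integer $N$ put $\tau_+=1/N$ and $\tau_-=1/(B\Lambda N)$. The alphabet $\A$ consists of the pairs $a=(t,c)$, where $t\in\{+,-\}$ is the \emph{type} of $a$ and $c\in\tau_t\Z\cap[-13,13]$. The number $K=\#\A$ is even. To a symbol $a=(t,c)$ we attach the map
\[
g_a(x)=c+\phi_t(x).
\]
Let $\sigma$ be the shift on the space $\Sigma^+$ of sequences $\om=\om_0\om_1\ldots$ of symbols.

\begin{Def}\label{system}
An \emph{$\eps$-system} is a family $(g_\om)_{\om\in\Sigma^+}$ of increasing diffeomorphisms of $\R$ such that

\textup{(i)} $\|g_\om-g_{\om_0}\|_{1,1}\le\eps$ for all $\om$;

\textup{(ii)} $\|g_\om-g_{\om'}\|_1\le\eps\theta^k$ if $\om$ and $\om'$ have the same first $k\ge1$ symbols.
\end{Def}

An $\eps$-system defines the skew product $(\om,x)\mapsto(\sigma\om,g_\om(x))$. Write $g_\om^n=g_{\sigma^{n-1}\om}\circ\dots\circ g_\om$. Let $E_n$ be the number of sequences $\om=\sigma^n\om$ for which $g^n_\om$ has a fixed point in $I$ with derivative $>1$. Let $E_n'\ge E_n$ be the same number with the condition ``derivative $\ge1$''. In this section $R$ is the radius of convergence of $\sum E_nz^n$.

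\begin{Thm}\label{count}
There are $N$ and $\eps>0$ such that for every $\eps$-system
\[
0<R<1\qquad\text{and}\qquad \sum_{n=1}^\infty\frac{E'_n}{n}R^n<\infty .
\]
\end{Thm}

\subsection{A Scheme of a Proof of Theorem \ref{count}}
We follow orbits backward in time. The following picture motivates the argument, but is not used in it. A point has about $N$ preimages along which the inverse fiber map contracts by $\Lambda$, and about $BN$ along which it expands by $\Lambda$. An expanding periodic orbit must use preimages of the first kind at least half of the time. Since they are the rarer kind, most such orbits use them almost exactly half of the time. One therefore expects $E_n\approx R^{-n}n^{-1/2}$, as for returns of a random walk.

The difficulty is that $R$ is unknown and the numbers of preimages are known only up to constant factors. A second difficulty is that the distortion along an orbit with bounded derivatives can be arbitrarily large. The proof has four steps.

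\emph{The first step.} We bound $E_n'/n$ by a sum over backward paths with bounded derivatives. Each path is counted with a weight $\ell$ that controls its distortion.

\emph{The second step.} Conversely, a large supply of contracting backward paths produces many expanding periodic orbits. This gives a criterion for $z\ge R$.

\emph{The third step.} We use the criterion to bound the generating function of the paths with small $\ell$, uniformly in $z<R$. The bound does not depend on $\Lambda$.

\emph{The fourth step.} Since $\Lambda$ is much larger than this bound, an induction on length shows that the paths with large $\ell$ make up at most half of the total.

\subsection{Basic properties of backward paths}
There are $L\ge\Lambda$ and $\eps_0>0$, independent of $N$, such that in any $\eps_0$-system $g_\om'\ge1/L$, and the functions $\log g_\om'$ and $\log(g_\om^{-1})'$ are $L$-Lipschitz. Fix
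\[
\delta=\frac1{16L},\qquad N\ge300L^2\Lambda^3,\qquad \eps\le\min(\eps_0,\tau_-/4),
\]
and an $\eps$-system. Then $g'_\om\le2\Lambda$, and
\begin{equation}\label{small}
g_\om(I)\subset[-14-\eps,14+\eps],\qquad \frac{2L}{N}+\eps\le\frac{\delta}{6\Lambda^3}.
\end{equation}

A \emph{state} is a pair $p=(\om,y)\in\Sigma^+\times\R$. A word $a_1\ldots a_n$ defines a \emph{path} $\pi$ of length $|\pi|=n$ from $p$. It is the sequence of states $(\om^k,y_k)$ given by
\[
\om^0=\om,\quad y_0=y,\qquad \om^k=a_k\om^{k-1},\quad y_k=g_{\om^k}^{-1}(y_{k-1}).
\]
We allow $n=0$, and a path of length $1$ is called a \emph{step}. We say that $\pi$ \emph{ends} at $y_n$, and that it is \emph{admissible} if $y_1,\dots,y_n\in I$. Put
\[
d_k=\frac1{g'_{\om^k}(y_k)},\qquad D_0=1,\qquad D_k=d_1\cdots d_k,
\]
\[
D(\pi)=D_n,\qquad h(\pi)=\max_{0\le k\le n}D_k,\qquad \ell(\pi)=\sum_{k=0}^nD_k .
\]
We call $h(\pi)$ the \emph{height} of $\pi$. Given $z>0$, the \emph{weight} of a set of paths is the sum of $z^{|\pi|}$ over the set. A set of paths from one state is \emph{prefix-free} if none of them is a proper initial part of another.

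A step is \emph{descending} if it has type $+$ and ends in $[-1/\Lambda,1/\Lambda]$. It is \emph{ascending} if it has type $-$ and ends in $[-1,1]$.

\begin{Lm}\label{steps}
Let $p=(\om,y)$ be a state.

\textup{(a)} From $p$ there are at most $3N$ admissible steps of type $+$, each with $d_1\ge1/(2\Lambda)$. There are at most $3BN$ of type $-$, each with $d_1\ge\Lambda/2$.

\textup{(b)} At most $N/4$ admissible steps from $p$ end outside $[-10,10]$.

\textup{(c)} If $|y|\le11$, there are at least $N$ descending steps from $p$, each with $d_1\le3/\Lambda$, and one of them ends within $2L/N$ of $0$. There are at least $BN$ ascending steps, each with $\Lambda/2\le d_1\le3\Lambda$.

\textup{(d)} If $p'=(\om',y')$ and $|y'|\le11$, there is an injection from the admissible steps from $p$ to the steps from $p'$ which moves the end by at most $2L/N$ and multiplies $d_1$ by at most $2$.
\end{Lm}

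\begin{proof}
If the step $(t,c)$ ends at $y_1$, then $|y-c-\phi_t(y_1)|\le\eps$. Hence at most $|\phi_t(J)|/\tau_t+2$ steps of type $t$ end in an interval $J\subset I$. If $|y|\le11$, every $c\in\tau_t\Z$ with $|y-c|\le1$ is available, and monotonicity shows that at least $|\phi_t(J)|/\tau_t-2$ of these steps end in $J$.

The counts in (a), (b), (c) now follow from $|\tanh|<1$, from $1-\tanh10<5\cdot10^{-9}$ and from $2\tanh1>1.5$, respectively. The bounds on $d_1$ follow from $\phi'_\pm\le\Lambda^{\pm1}$ and from $\tanh'>0.4$ on $[-1,1]$. For the step ending near $0$, take $a=(+,c)$ with $c$ nearest to $y$. Then $|g_{a\om}(0)-y|\le2/N$, so $|y_1|\le2L/N\le1/\Lambda$.

For (d), let $s_t\in\tau_t\Z$ be nearest to $y'-y$, and send $a=(t,c)$ to $a'=(t,c+s_t)$. We have $|y'-(c+s_t)-\phi_t(y_1)|\le\tau_t/2+\eps$ and $|\phi_t(y_1)|<1$, so $a'\in\A$. Also $|g_{a'\om'}(y_1)-y'|\le\tau_t/2+2\eps\le2/N$, so the end moves by at most $2L/N$. Finally, $\log d_1$ changes by at most $2L^2/N+2L\eps<\log2$.
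\end{proof}

The next lemma says that a word can be reused on an interval of size about $1/\ell$, whatever the sequence $\om$ is.

\begin{Lm}\label{window}
Let $\pi$ be a path of length $n$ from $(\om,y)$, and let $\om'\in\Sigma^+$. There is $y^*$ with $|y^*-y|\le\eps$ such that the path with the same word from $(\om',y^*)$ ends at $y_n$. If $|y'-y^*|\le\delta/\ell(\pi)$, then the path with the same word from $(\om',y')$ satisfies
\[
|y'_k-y_k|\le\tfrac14,\qquad \tfrac12D_k\le D_k'\le2D_k\qquad(0\le k\le n).
\]
\end{Lm}

\begin{proof}
Put $\om'^k=a_k\ldots a_1\om'$. Define $y_n^*=y_n$, $y^*_{k-1}=g_{\om'^k}(y^*_k)$ and $y^*=y_0^*$. The sequences $\om^k$ and $\om'^k$ have the same first $k$ symbols. So $e_k=|y_k^*-y_k|$ satisfies $e_{k-1}\le2\Lambda e_k+\eps\theta^k$, and downward induction gives $e_k\le2\eps\theta^{k+1}\le\eps\theta^k$. It follows that $|\log(d_k^*/d_k)|\le2L\eps\theta^k$, and so $|\log(D_k^*/D_k)|\le1/4$ for all $k$.

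Let $\psi_k=g_{\om'^k}^{-1}\circ\dots\circ g_{\om'^1}^{-1}$, and let $J$ be the segment between $y^*$ and $y'$. We claim that $|\log(\psi_k'/D_k^*)|\le1/4$ on $J$. If this holds for all $i<k$, then $|\psi_i(J)|\le2D_i|J|$ for these $i$. Therefore on $J$
\[
|\log(\psi_k'/D_k^*)|\le L\sum_{i<k}|\psi_i(J)|\le2L\,\ell(\pi)|J|\le2L\delta<\tfrac14 .
\]
This proves the claim. The lemma follows, because $e^{1/2}<2$ and $\eps+2\delta\le1/4$.
\end{proof}

\subsection{The first step: from periodic orbits to paths}
Fix any $\om^*\in\Sigma^+$. Let $\mathcal P_n(y)$ be the set of admissible paths of length $n$ and height at most $2$ from $(\om^*,y)$.

\begin{Prop}\label{upper}
For every $n\ge1$,
\[
\frac{E_n'}{n}\le\frac1\delta\int_I\ \sum_{\pi\in\mathcal P_n(y)}\ell(\pi)\,dy .
\]
\end{Prop}

\begin{proof}
Let $\om=\sigma^n\om$, and let $x\in I$ be a fixed point of $g_\om^n$ with derivative $\ge1$. Running the periodic orbit of $(\om,x)$ backward gives an infinite path with $|y_k|\le14+\eps$ and $D_{k+n}=D_nD_k\le D_k$. Thus $D_k$ attains its maximum at some $k$. The $n$ steps after that moment form a path $\pi$ of height $1$. Its word determines $\om$ up to a shift, so we obtain at least $E_n'/n$ different words.

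Apply Lemma \ref{window} to $\pi$ with $\om'=\om^*$. For all $y$ in a subinterval of $I$ of length $2\delta/\ell(\pi)$, the same word defines a path $\pi'\in\mathcal P_n(y)$, and $\ell(\pi')\ge\ell(\pi)/2$. Hence each of these words contributes at least $\delta$ to the integral.
\end{proof}

\begin{Cor}\label{lowR}
$R>2/(BN)$.
\end{Cor}

\begin{proof}
Suppose that $\pi\in\mathcal P_n(y)$ has $i$ steps of type $-$. By Lemma \ref{steps}(a), $2\ge D_n\ge2^{-n}\Lambda^{2i-n}$. So $\Lambda^{2i-n}\le4^n\le\Lambda^{n/3}$, that is, $i\le2n/3$. There are at most $2^n$ sequences of types, and therefore
\[
\#\mathcal P_n(y)\le2^n(3N)^nB^{2n/3}=(0.06\,BN)^n .
\]
Since $\ell(\pi)\le2(n+1)$, Proposition \ref{upper} gives $R\ge1/(0.06\,BN)$.
\end{proof}

\subsection{The second step: from paths to periodic orbits}
A \emph{block} is an admissible path $\pi$ which ends in $[-1,1]$ and has $D(\pi)\le1/2$ and $\ell(\pi)\le\Lambda^3$.

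\begin{Prop}\label{criterion}
Let $z>0$. Suppose that from every state $(\om,y)$ with $|y|\le1$ there is a prefix-free set of blocks of weight at least $2$. Then $z\ge R$.
\end{Prop}

\begin{proof}
Start at $(\om^*,0)$ and concatenate $k\ge2$ blocks, each taken from the given set at the current state. Since these sets are prefix-free, different choices give different words. The total weight is at least $2^k$. Each concatenation has $D\le2^{-k}$ and $\ell\le\Lambda^3(1+\frac12+\frac14+\cdots)=2\Lambda^3$. Append to each one a descending step that ends within $2L/N$ of $0$. We get a set of paths of weight at least $2^kz$, each with $D\le1/4$ and $\ell\le3\Lambda^3$.

Take one of them, with word $a_1\ldots a_n$. Let $\om'$ be the periodic sequence with period $a_n\ldots a_1$, and put $\psi=(g^n_{\om'})^{-1}$. Apply Lemma \ref{window} with this $\om'$, and put $\rho=\delta/(3\Lambda^3)$. On the interval $J=[y^*-\rho,y^*+\rho]\subset I$ we have $\psi'\le1/2$. By (\ref{small}),
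\[
|\psi(y^*)-y^*|\le2L/N+\eps\le\rho/2 .
\]
So $\psi$ maps $J$ into itself, and $g^n_{\om'}$ has a fixed point in $J$ with derivative at least $2$.

Different words of length $n$ give different sequences $\om'$. Hence $\sum_nE_nz^n\ge2^kz$ for every $k\ge 2$, and the series diverges.
\end{proof}

\begin{Cor}\label{upR}
$R\le2/N$.
\end{Cor}

\begin{proof}
Descending steps are blocks. By Lemma \ref{steps}(c) their weight at $z=2/N$ is at least $2$.
\end{proof}

For the rest of the section we fix $z$ with
\begin{equation}\label{range}
\frac2{BN}\le z<R .
\end{equation}
Such $z$ exist by Corollary \ref{lowR}. By Corollary \ref{upR} and Lemma \ref{steps}, the steps from a state $(\om,y)$ have the following weights.

\begin{itemize}
\item[(W1)] All admissible steps together have weight at most $s:=12B$.
\item[(W2)] Those that end outside $[-10,10]$ have weight at most $1/2$.
\item[(W3)] If $|y|\le11$, the ascending steps have weight at least $2$, and the descending steps have weight at least $2/B$.
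\end{itemize}

\subsection{The third step: paths with bounded distortion}
Let $\mathcal G(p)$ be the set of admissible paths of positive length from $p$ which end in $[-10,10]$ and have $h(\pi)\le\Lambda$ and $\ell(\pi)\le2\Lambda^2$.

\begin{Prop}\label{good}
For every state $p$ the weight of $\mathcal G(p)$ is less than $B^3/4$.
\end{Prop}

\begin{proof}
Suppose that the weight is at least $B^3/4$ for some $p$. Let $p'=(\om',y')$ be any state with $|y'|\le1$. We construct a prefix-free set of blocks from $p'$ of weight at least $2$. By Proposition \ref{criterion} this contradicts (\ref{range}).

\emph{Step 1. We move the paths to $p'$.} Given $\pi\in\mathcal G(p)$, replace its first symbol as in Lemma \ref{steps}(d) and keep the other symbols. This defines a path $\pi'$ from $p'$ of the same length $n$, and the map $\pi\mapsto\pi'$ is injective.

The part of $\pi$ after the first step has $\ell\le2\Lambda^2/d_1\le4\Lambda^3$. Also $|y_1'-y_1|\le2L/N$. By (\ref{small}), Lemma \ref{window} applies to this part, and gives
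\[
|y'_k-y_k|\le\tfrac14,\qquad D_k'\le4D_k\qquad(1\le k\le n).
\]
We have $|y_k|\le14+\eps$ for $1\le k<n$, and $|y_n|\le10$. So $\pi'$ is admissible, ends in $[-11,11]$, and has $h(\pi')\le4\Lambda$ and $\ell(\pi')\le8\Lambda^2$.

\emph{Step 2. We mark the ends of the paths.} Extend $\pi'$ by ascending steps in all possible ways, stopping as soon as $D$ exceeds $4\Lambda$. Each ascending step multiplies $D$ by at least $\Lambda/2$, so the extensions of $\pi'$ form a finite tree. Let $j\ge1$ denote the number of added steps. By (W3) and induction on this tree,
\begin{equation}\label{tree}
\sum_{\text{extensions of }\pi'}(z/2)^j\ge1 .
\end{equation}
Let $\mathcal S$ be the set of all the extended paths. It is prefix-free, because each of them ends at the first moment when $D>4\Lambda$. An element of $\mathcal S$ and the number $j$ together determine $\pi'$. Hence (\ref{tree}) gives
\[
\frac{B^3}4\le\sum_{\pi'}z^{|\pi'|}\le\sum_{\pi''\in\mathcal S}z^{|\pi''|}\sum_{j\ge1}2^{-j}=\sum_{\pi''\in\mathcal S}z^{|\pi''|}.
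\]

\emph{Step 3. We make the paths contract.} A path in $\mathcal S$ has $D\le12\Lambda^2$. Its added steps contribute at most $24\Lambda^2$ to $\ell$. Append three descending steps in all possible ways. The resulting paths have $D\le324/\Lambda\le1/2$ and $\ell\le33\Lambda^2\le\Lambda^3$, so they are blocks. They form a prefix-free set. By (W3) its weight is at least $(2/B)^3B^3/4=2$.
\end{proof}

\subsection{The fourth step: paths with large distortion}
For $H\ge1$ and $m\ge0$, let $W_m(H)$ be the supremum over all states $p$ of the weight of the admissible paths from $p$ with length at most $m$ and height at most $H$. It is finite and at least $1$. Write $W_m=W_m(\Lambda)$.

\begin{Lm}\label{boot}
Suppose that $2sW_m\le\Lambda$. Then for every state $p$
\begin{equation}\label{moment}
\sum_\pi z^{|\pi|}\ell(\pi)\le\Lambda^2W_m,
\end{equation}
where the sum is over the admissible paths from $p$ with $|\pi|\le m$ and $h(\pi)\le\Lambda$. Moreover, $W_m\le2B^3$.
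\end{Lm}

\begin{proof}
A path of height at most $\Lambda H$ either has height at most $\Lambda$, or has a first moment when $D_k>\Lambda$. In the second case it consists of a path of height at most $\Lambda$, one step, and a path of height at most $H$. So by (W1)
\[
W_m(\Lambda H)\le W_m+sW_mW_m(H)\le2sW_mW_m(H)\le\Lambda W_m(H).
\]
Since $W_m\le\Lambda$, this gives $W_m(\Lambda^j)\le\Lambda^j$ for $j\ge1$. Therefore $W_m(H)\le\Lambda H$ for all $H\ge1$.

In the sum (\ref{moment}) write $\ell(\pi)=\sum_kD_k$ and cut $\pi$ at the moment $k$. The initial part $\pi_1$ has height at most $\Lambda$, and $D_k=D(\pi_1)$. The remaining part has height at most $\Lambda/D(\pi_1)$. So the sum is at most
\[
\sum_{\pi_1}z^{|\pi_1|}\,D(\pi_1)\,W_m\big(\Lambda/D(\pi_1)\big)\le\Lambda^2\sum_{\pi_1}z^{|\pi_1|}\le\Lambda^2W_m .
\]
This proves (\ref{moment}). In particular, those of our paths which have $\ell>2\Lambda^2$ have weight at most $W_m/2$.

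Now take one of our paths with $\ell\le2\Lambda^2$. Cut it after its last step ending in $[-10,10]$, or at the start if there is no such step. The initial part has length zero or belongs to $\mathcal G(p)$. All later steps end outside $[-10,10]$, so by (W2) the possible remaining parts have weight at most $2$. By Proposition \ref{good},
\[
W_m\le\tfrac12W_m+2\big(1+\tfrac14B^3\big).
\]
Hence $W_m\le4+B^3\le2B^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Corollaries \ref{lowR} and \ref{upR} give $0<R<1$. We show by induction that $W_m\le2B^3$ for all $m$. We have $W_0=1$. If $W_m\le2B^3$, then removing the last step of a path gives $W_{m+1}\le1+sW_m\le25B^4$. So $2sW_{m+1}\le600B^5\le\Lambda$, and Lemma \ref{boot} improves the bound to $W_{m+1}\le2B^3$.

Thus (\ref{moment}) holds for all $m$, with right-hand side at most $2B^3\Lambda^2$. By Proposition \ref{upper},
\[
\sum_{n=1}^\infty\frac{E_n'}nz^n\le\frac{2B^3\Lambda^2|I|}{\delta}
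\]
for every $z$ in the range (\ref{range}). It remains to let $z\uparrow R$.
\end{proof}

\section{A Proof of Theorem \ref{local}}

We fix $N$ and $\eps$ as in Theorem \ref{count}. We realize the maps $g_a$ as the fiber maps over a horseshoe, and show that every perturbation gives an $\eps$-system. The method is standard; compare \cite{HPS,IN} for Lemma \ref{curves}, and Sinai's lemma \cite[Lemma 1.6]{Bo} for Lemma \ref{past}. We include the proofs because we need specific estimates.

In this section $C$ denotes constants that depend only on $\phi_\pm$ and $d$. We choose a large number $\mu$ first, and then a small number $\eta\le1/\mu$.

\subsection{Construction of the map $\Phi$}
Write points of $\R^d$ as $(u,v,x)\in\R\times\R^{d-2}\times\R$. For every large $\mu$ there are a compact convex body $X\subset\R^{d-1}$ of diameter at most $10$ and a smooth map $T:X\to\Int X$ with the following properties.

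\begin{itemize}
\item[(T1)] There are disjoint boxes $X_a=X\cap\{|u-u_a|\le1/\mu\}$, $a\in\A$, lying in $\{|u|<1\}$. On $X_a$ the map is affine:
\[
T(u,v)=(\lambda_a(u-u_a),\,v_a+M_av),\qquad|\lambda_a|=\mu,\quad\|M_a\|\le1/\mu .
\]
\item[(T2)] The closure of $X\setminus\bigcup_aX_a$ lies in the basin of a hyperbolic attracting fixed point $q\notin\bigcup_aX_a$.
\end{itemize}

For $d=3$ take the Smale horseshoe with $K$ legs on the square $[-1,1]^2$ with half-disks attached to the sides $u=\pm1$. Since $K$ is even, both half-disks are mapped into one of them, on which $T$ is a contraction. This $T$ is an embedding. Composing it with $v\mapsto-v$ changes its orientation. For $d>3$ take the product with the map $v'\mapsto v'/\mu$ of the unit ball in $\R^{d-3}$. For $d=2$ take $X=[-2,2]$ and a map that is alternately increasing and decreasing on the $K$ boxes, sends the rest of $X$ into $\{|u|\ge1\}$, and equals $-3/2$ on $\{|u|\ge1\}$.

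For every $\om\in\A^\Z$ there is a unique two-sided orbit of $T$ with itinerary $\om$. Denote its point at time zero by $b_\om$. These points form a compact subset of the interiors of the boxes.

Choose smooth functions $\chi_a:\R^{d-1}\to[0,1]$ with disjoint supports, equal to $1$ on $X_a$ and vanishing near $q$. For $b=(u,v)$ put
\[
\Phi(b,x)=\Big(T(b),\ \sum_a\chi_a(b)g_a(x)+\big(1-\sum_a\chi_a(b)\big)\frac x2\Big).
\]
This map sends $X\times I$ into its interior, and it is an embedding if $d\ge3$. Let $Y$ be a ball containing $X\times I$ in its interior, and so close to it that $\Phi$ extends to $Y$ with $\Phi(Y)\subset\Int(X\times I)$, as an embedding if $d\ge3$.

The point $(q,0)$ is a hyperbolic sink of $\Phi$. Its basin contains the compact set $\overline{X\setminus\bigcup_a X_a}\times I$. Hence every $f$ close to $\Phi$ has a fixed sink near $(q,0)$, and all other periodic orbits of $f$ stay in $\bigcup_aX_a\times I$.

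\subsection{Reduction to a skew product}
Let $F_a(u,v,x)=(\lambda_a(u-u_a),v_a+M_av,g_a(x))$, regarded as a map of $\R^d$. If $f$ is sufficiently $C^3$-close to $\Phi$, then multiplying $f-\Phi$ by a cutoff function gives maps
\[
f_a=F_a+\xi_a:\R^d\to\R^d,\qquad\|\xi_a\|_{C^3}\le\eta,\qquad f_a=f\ \text{ on }X_a\times I .
\]

\begin{Lm}\label{curves}
There are increasing diffeomorphisms $g_\om$ of $\R$, $\om\in\A^\Z$, with the following properties, where $\nu=C/\mu$.

\textup{(a)} $\|g_\om-g_{\om_0}\|_{2,1}\le C\eta$.

\textup{(b)} $\|g_\om-g_{\om'}\|_0\le C\eta\nu^n$ if $n\ge0$ and $\om_i=\om_i'$ for $|i|\le n$.

\textup{(c)} The fixed points of $f^n$ other than the sink correspond bijectively to the pairs $(\om,x)$ with $\sigma^n\om=\om$, $x\in I$ and $g_\om^n(x)=x$.
\end{Lm}

\begin{proof}
We look for curves $\gamma_\om(x)=(\beta^u_\om(x),\beta^v_\om(x),x)$, $x\in\R$, such that $f_a\circ\gamma_\om=\gamma_{\sigma\om}\circ g_\om$, where $a=\om_0$. This forces $g_\om=g_a+\xi_a^x\circ\gamma_\om$, and is then equivalent to
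\begin{equation}\label{inv}
\begin{aligned}
\beta^u_\om&=u_a+\lambda_a^{-1}\big(\beta^u_{\sigma\om}\circ g_\om-\xi^u_a\circ\gamma_\om\big),\\
\beta^v_{\sigma\om}&=v_a+\big(M_a\beta^v_\om+\xi_a^v\circ\gamma_\om\big)\circ g_\om^{-1}.
\end{aligned}
\end{equation}
Consider the families $\beta=(\beta^u,\beta^v)$ with $\|\beta_\om-b_\om\|_{2,1}\le\rho$ for all $\om$, where $\rho\le1$. They form a complete space in the uniform metric. For such a family (a) holds, so composition with $g_\om^{\pm1}$ multiplies the norm $\|\cdot\|_{2,1}$ by at most $C$.

The constants $b_\om$ solve (\ref{inv}) when $\xi=0$. Hence the right-hand sides of (\ref{inv}) define a new family of the same kind, with $C(\rho/\mu+\eta)$ in place of $\rho$. In the uniform metric this operator has Lipschitz constant $C(1/\mu+\eta)$. For large $\mu$ and $\rho=2C\eta$ it is a contraction of our space into itself. Its fixed point gives the curves, and (a).

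Let $\Delta_n$ be the supremum of $\|\beta_\om-\beta_{\om'}\|_0$ over the pairs in (b). Then $\Delta_0\le C$. The formulas (\ref{inv}) for $\beta_\om$ involve only $\om_{-1}$, $\om_0$ and the curves of $\sigma^{-1}\om$, $\om$, $\sigma\om$. So the same Lipschitz estimate gives $\Delta_n\le C(1/\mu+\eta)\Delta_{n-1}$. This implies (b).

For small $\eta$ we have $\gamma_\om(I)\subset X_{\om_0}\times I$ and $g_\om(I)\subset I$. Hence each pair in (c) gives a fixed point $\gamma_\om(x)$ of $f^n$, and different pairs give different points. Conversely, let $(u_i,v_i,x_i)$ be a periodic orbit in the boxes with itinerary $\om$. Put $\alpha_i=(u_i,v_i)-\beta_{\sigma^i\om}(x_i)$. The invariance of the curves gives
\[
\big|\alpha_{i+1}-(\lambda_{\om_i}\alpha_i^u,\,M_{\om_i}\alpha_i^v)\big|\le C\eta|\alpha_i| .
\]
Therefore $\max_i|\alpha_i|\le C(1/\mu+\eta)\max_i|\alpha_i|$. So all $\alpha_i$ vanish, and the orbit lies on the curves.
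\end{proof}

\subsection{Reduction to a one-sided shift}

\begin{Lm}\label{past}
There are diffeomorphisms $H_\om$ of $\R$ with $\|H_\om-\id\|_2\le C\eta^{1/3}$ such that the maps
\[
\tilde g_\om=H_{\sigma\om}\circ g_\om\circ H_\om^{-1}
\]
depend only on $\om_0,\om_1,\ldots$ and form an $\eps$-system.
\end{Lm}

\begin{proof}
Let $\bar\om$ be obtained from $\om$ by replacing all symbols with negative index by one fixed symbol. Put $H_\om^n=(g^n_{\bar\om})^{-1}\circ g^n_\om$. Then
\[
H_\om^{n+1}=J_n\circ H_\om^n,\qquad J_n=(g_{\bar\om}^{n+1})^{-1}\circ g_{\sigma^n\om}\circ g^n_{\bar\om}.
\]
The sequences $\sigma^n\om$ and $\sigma^n\bar\om$ agree for $|i|\le n$. By Lemma \ref{curves},
\[
\|J_n-\id\|_0\le C^{n+1}\eta\nu^n,\qquad\|J_n'\|_{1,1}\le C^{n+1}.
\]
The Landau--Kolmogorov interpolation inequality gives $\|J_n-\id\|_2\le C^{n+1}(\eta\nu^n)^{1/3}$. For large $\mu$ this is at most $C\eta^{1/3}2^{-n}$. Since $H^{n+1}_\om-H^n_\om=(J_n-\id)\circ H^n_\om$, the maps $H_\om^n$ converge in $C^2$ to a diffeomorphism $H_\om$, and
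\[
\|H_\om-\id\|_2\le C\eta^{1/3},\qquad\|H_\om-H^n_\om\|_0\le C^{n+1}\eta\nu^n .
\]
Condition (i) of Definition \ref{system} follows for small $\eta$.

Next, $\tilde g_\om$ is uniformly within $C^{n+1}\eta\nu^n$ of the map
\begin{equation}\label{approx}
H^n_{\sigma\om}\circ g_\om\circ(H^{n+1}_\om)^{-1}=\big(g^n_{\overline{\sigma\om}}\big)^{-1}\circ g^{n+1}_{\bar\om}.
\end{equation}
The right-hand side does not involve the symbols of $\om$ with negative index, so neither does $\tilde g_\om$.

Let $\om_i=\om_i'$ for $0\le i<k$, and take $n=\lfloor(k-1)/2\rfloor$. Each of the $2n+1$ factors on the right of (\ref{approx}) changes by at most $C\eta\nu^n$ when $\om$ is replaced by $\om'$. Hence $\|\tilde g_\om-\tilde g_{\om'}\|_0\le C^{n+1}\eta\nu^n$. The second derivatives are uniformly bounded, so interpolation gives, for large $\mu$,
\[
\|\tilde g_\om-\tilde g_{\om'}\|_1\le C^{n+1}(\eta\nu^n)^{1/2}\le C\eta^{1/2}\theta^{2n}\le C\eta^{1/2}\theta^{k-2}.
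\]
For small $\eta$ this is condition (ii).
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{local}}
Let $Sg=g'''/g'-\frac32(g''/g')^2$ be the Schwarzian derivative. Since $S\tanh=-2$, we have $Sg_a\le-2$ on $I$. By Lemma \ref{curves}(a), $Sg_\om\le-1$ almost everywhere on $I$ for small $\eta$.

Let $\sigma^n\om=\om$ and $g=g^n_\om$. The chain rule for $S$ gives $Sg<0$ almost everywhere on $I$. The function $w=(g')^{-1/2}$ has a Lipschitz derivative and satisfies $w''=-\frac12w\,Sg$, so it is strictly convex. Thus $g'=1$ at no more than two points of $I$, and by Rolle's theorem $g$ has at most three fixed points in $I$.

Since $g(I)\subset\Int I$, there is at least one fixed point. If some fixed point has derivative $>1$, there is another one on each side of it, and so there are exactly three. If there are at least two fixed points, then one of any two consecutive ones has derivative $\ge1$.

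The maps $g^n_\om$ and $\tilde g^n_\om$ are conjugate by $H_\om$. Both send $I$ into $[-14.5,14.5]$, and $H_\om$ moves points by less than $1/2$. So their fixed points in $I$ correspond to each other and have the same derivatives. Let $E_n,E_n'$ be the numbers of section 2 for the $\eps$-system $(\tilde g_\om)$. By Lemma \ref{curves}(c), $f^n$ has $1+K^n+Q_n$ fixed points, where
\[
2E_n\le Q_n\le2E_n'\le2K^n .
\]
Let $R$ be as in Theorem \ref{count}. The lower bound shows that $\sum Q_nz^n/n$ diverges for $z>R$. The upper bound shows that it converges at $z=R$. Theorem \ref{local} is proved. \hfill Q.E.D.

\subsection{A Proof of Theorems \ref{diffeo} and \ref{maps}}\label{global}

\begin{Lm}\label{analysis}
Let $G$ be a power series with $G(0)=0$ and radius of convergence $\rho\in(0,1)$, which is bounded in the disk $|z|<\rho$. Let $\zeta=Z\,e^{G}$, where $Z$ is rational and $Z(0)=1$. Then $\zeta$ has no meromorphic continuation to the unit disk, and $\zeta'/\zeta$ is not rational.
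\end{Lm}

\begin{proof}
Suppose that $\zeta$, and hence $e^G$, is meromorphic in the unit disk. For $|z|<\rho$ the function $|e^G|$ lies between two positive constants. So $e^G$ has no zeros or poles on $|z|=\rho$. It is therefore holomorphic and nonvanishing in a larger disk, and $G$ is holomorphic there too. This contradicts the definition of $\rho$.

If $\zeta'/\zeta$ is rational, so is $G'$. Then $G'$ has a pole on $|z|=\rho$, and $G$ is unbounded near that pole.
\end{proof}

For a map as in Theorem \ref{local} put $G(z)=\sum Q_nz^n/n$. Its zeta function is
\begin{equation}\label{zloc}
\frac{e^{G(z)}}{(1-z)(1-Kz)} .
\end{equation}
By (\ref{trans}), Lemma \ref{analysis} applies to $G(z^m)$ for every $m\ge1$.

\begin{proof}[Proof of Theorem \ref{maps}]
Identify $Y$ with a ball in a chart of $M$. Using a cutoff function and the convexity of $Y$, extend $\Phi$ to a smooth map $M\to\Int Y$ that is constant outside a small neighborhood of $Y$. Every $C^3$-close map has all its periodic points in $Y$. So its zeta function has the form (\ref{zloc}).
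\end{proof}

\begin{proof}[Proof of Theorem \ref{diffeo}]
We use the theorem of Smale and Shub \cite{Sm2,Sh,SS}: \emph{every diffeomorphism is isotopic, by an arbitrarily $C^0$-small isotopy, to a smooth structurally stable Axiom A diffeomorphism with zero-dimensional nonwandering set.} Let $f_0$ be such a diffeomorphism. One of its basic sets is an attractor. Being zero-dimensional, this attractor is a periodic sink, of period $m$, say.

Choose an arbitrarily small ball $U$ around a point of the sink, such that $f_0^m$ is a contraction of $U$ into $\Int U$ and $f_0^i(U)\cap U=\emptyset$ for $0<i<m$. Identify $U$ with $Y$ by a diffeomorphism, and choose the embedding $\Phi$ with the same orientation as $f_0^m|_U$. By the disk theorem \cite{Pa}, two embeddings of a closed ball into $\Int U$ with the same orientation differ by a compactly supported isotopy of $\Int U$. So there is a diffeomorphism $\varphi$ of $M$, supported in $\Int U$ and isotopic to the identity, with $\varphi\circ f_0^m|_U=\Phi$. The diffeomorphism $f_1=\varphi\circ f_0$ is isotopic and $C^0$-close to $f_0$, and $f_1^m|_U=\Phi$.

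Let $f$ be $C^3$-close to $f_1$. The periodic orbits of $f$ that meet $U$ correspond to the periodic orbits of $f^m|_U$, with periods multiplied by $m$. Theorem \ref{local} applies to $f^m|_U$.

The periodic orbits of $f$ that avoid $U$ are exactly those of $\varphi^{-1}\circ f$ that avoid $U$. The map $\varphi^{-1}\circ f$ is $C^1$-close to $f_0$, and so is conjugate to it. Its only periodic orbit meeting $U$ is the continuation of the sink. Hence the orbits avoiding $U$ contribute the factor $(1-z^m)\zeta_{f_0}(z)$. Together with (\ref{zloc}) this gives
\[
\zeta_f(z)=\frac{\zeta_{f_0}(z)}{1-Kz^m}\;e^{G(z^m)} .
\]
The function $\zeta_{f_0}$ is rational by \cite{Ma}. By Lemma \ref{analysis}, $f$ has an irregular zeta function, and $\sum P_n(f)z^n=z\zeta_f'/\zeta_f$ is not rational. The latter means that $P_n(f)$ satisfies no linear recurrence.

Let $\mathcal U$ be the union of these neighborhoods of $f_1$ in $\Diff^r(M)$, over all choices of $f_0$ and $U$. It is open and $C^0$-dense, and it meets every isotopy class.
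\end{proof}

\section{Open problems}

Our method excludes poles, but not branch points. The picture of section 2.1 suggests a square root singularity at $z=R$, which an algebraic function can have. So we do not decide the following question.

\medskip
\noindent\textbf{Problem 1.} \emph{Is $\zeta_f$ algebraic for a dense set of diffeomorphisms?}
\medskip

The bound of three periodic points per itinerary depends on the Schwarzian derivative, and it is not an open condition in the $C^2$ topology.

\medskip
\noindent\textbf{Problem 2.} \emph{Are rational zeta functions dense in $\Diff^1(M)$ or in $\Diff^2(M)$?}
\medskip

The invertible construction needs a stable, a central and an unstable direction, so it says nothing about diffeomorphisms of surfaces.

\medskip
\noindent\textbf{Problem 3.} \emph{Are rational zeta functions dense in a Newhouse domain of surface diffeomorphisms?}

\begin{thebibliography}{AST2}

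\bibitem[AM]{AM} M. Artin, B. Mazur, On periodic points, Ann. of Math. 81 (1965), 82--99.

\bibitem[AST1]{AST1} M. Asaoka, K. Shinohara, D. Turaev, Degenerate behavior in non-hyperbolic semigroup actions on the interval: fast growth of periodic points and universal dynamics, arXiv:1506.07279.

\bibitem[AST2]{AST2} M. Asaoka, K. Shinohara, D. Turaev, Fast growth of the number of periodic points arising from heterodimensional connections, Compos. Math. 157 (2021); arXiv:1808.07218.

\bibitem[Be1]{Be1} P. Berger, Generic family displaying robustly a fast growth of the number of periodic points, Acta Math. 227 (2021), 205--262.

\bibitem[Be2]{Be2} P. Berger, Typicality of $C^\infty$-maps displaying a fast growth of the number of periodic points, arXiv:2612.43783.

\bibitem[BD]{BD} C. Bonatti, L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, Ann. of Math. 143 (1996), 357--396.

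\bibitem[Bo]{Bo} R. Bowen, Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[DGR]{DGR} L. J. D\'iaz, K. Gelfert, M. Rams, Mingled hyperbolicities: ergodic properties and bifurcation phenomena (an approach using concavity), arXiv:2004.06742.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[IN]{IN} Yu. Ilyashenko, A. Negut, H\"older properties of perturbed skew products and Fubini regained, Nonlinearity 25 (2012), 2377--2399.

\bibitem[K]{K} V. Kaloshin, Generic diffeomorphisms with superexponential growth of number of periodic orbits, Comm. Math. Phys. 211 (2000), 253--271.

\bibitem[KH]{KH} V. Kaloshin, B. Hunt, Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I, Ann. of Math. 165 (2007), 89--170.

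\bibitem[Ke]{Ke} G. Keller, Circular codes, loop counting, and zeta-functions, J. Combin. Theory Ser. A 56 (1991), 75--83.

\bibitem[KSS]{KSS} O. Kozlovski, W. Shen, S. van Strien, Density of hyperbolicity in dimension one, Ann. of Math. 166 (2007), 145--182.

\bibitem[Kr]{Kr} W. Krieger, On the uniqueness of the equilibrium state, Math. Systems Theory 8 (1974), 97--104.

\bibitem[LT]{LT} G. Liao, Y. Tong, Periodic orbit asymptotics and dynamical zeta functions for smooth surface diffeomorphisms, arXiv:2611.30294.

\bibitem[MS]{MS} N. Madras, G. Slade, The Self-Avoiding Walk, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} A. Manning, Axiom A diffeomorphisms have rational zeta functions, Bull. London Math. Soc. 3 (1971), 215--220.

\bibitem[Pa]{Pa} R. Palais, Extending diffeomorphisms, Proc. Amer. Math. Soc. 11 (1960), 274--277.

\bibitem[Sh]{Sh} M. Shub, Structurally stable diffeomorphisms are dense, Bull. Amer. Math. Soc. 78 (1972), 817--818.

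\bibitem[SS]{SS} M. Shub, D. Sullivan, Homology theory and dynamical systems, Topology 14 (1975), 109--132.

\bibitem[Si]{Si} C. P. Simon, Instability in $\Diff^r(T^3)$ and the nongenericity of rational zeta functions, Trans. Amer. Math. Soc. 174 (1972), 217--242.

\bibitem[Sm1]{Sm1} S. Smale, Differentiable dynamical systems, Bull. Amer. Math. Soc. 73 (1967), 747--817.

\bibitem[Sm2]{Sm2} S. Smale, Stability and isotopy in discrete dynamical systems, in: Dynamical Systems (Salvador, 1971), Academic Press, 1973, 527--530.

\end{thebibliography}
\end{document}
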